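\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{sit}[equation]{}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\title{Polynomial parametrizations of affine complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
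We prove a logarithmic version of Morin's unirationality theorem. The
complement of any smooth hypersurface of degree $d\ge3$ in $\PP^n$ receives
a dominant morphism from an affine space once $n\ge 2^{d^2 2^{d-2}}$, and a
similar statement holds for affine complete intersections. For cubics,
dimension $4$ is enough. For intersections of two quadrics we find the exact
range of dimensions.
\end{abstract}
\maketitle

\section*{Introduction}

We call a variety $U$ over $\CC$ \emph{log unirational} if there is a dominant
morphism $\A^N\to U$ for some $N$. Another name for this property is algebraic
dominability. For an affine $U$ it means that the general solution of the
equations of $U$ can be written by polynomials in free parameters.

A complete unirational variety is always an image of an affine space
\cite{AKZ}. For open varieties this fails, since the denominators in a
rational parametrization usually cannot be removed; see \cite{Ar} for the
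problem of describing the images of affine spaces. The usual affine examples
are flexible varieties \cite{AFKKZ}, where a dominant morphism is obtained by
composing $\GG_{\mathrm a}$-actions.

Consider the complement $U=\PP^n\setminus V$ of a smooth hypersurface of
degree $d$. If $d>n$, then $U$ is not log unirational, see Lemma
\ref{lem:obstruction}. If $d\le n$ and $V$ is general, then two general points
of $U$ can be joined by an image of $\A^1$, by a theorem of Chen and Zhu
\cite{CZ}. For $d\le2$ and $n\ge2$ the variety $U$ is flexible. Starting with
$d=3$ one cannot count on group actions. For instance, the complement of a
smooth cubic surface contains no open subset of the form $Z\times\A^1$
\cite{DK}.

In the projective setting, Morin \cite{Mo} proved that a general hypersurface
is unirational if its dimension is large compared with its degree; see
\cite{PS} for complete intersections. Harris, Mazur, and Pandharipande
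\cite{HMP} extended this to all smooth hypersurfaces, and better bounds were
found in \cite{BR, Ch}. All these parametrizations have denominators. To our
knowledge, it was not known for any $d\ge 3$ whether the complements of all
smooth hypersurfaces of degree $d$ and large dimension are log unirational.
We show that they are.

\begin{theorem}\label{thm:main}
Each of the following affine varieties is log unirational:
\begin{enumerate}
\item the complement of a smooth hyperplane section in a smooth intersection
of two quadrics of dimension at least $3$;
\item the complement of a smooth hyperplane section in a smooth cubic
hypersurface of dimension at least $4$, and the complement of a smooth cubic
in $\PP^n$ for $n\ge4$;
\item the complement of a smooth hypersurface of degree $d\ge3$ in $\PP^n$ for
$n\ge 2^{d^22^{d-2}}$;
\item the complement $V\setminus D$, where $V=\{f_1=\dots=f_c=0\}$ and
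$D=V\cap\{f_0=0\}$ are smooth complete intersections in $\PP^n$, all degrees
$\deg f_i$ are at most $d$, $d\ge3$, and $n\ge(2c+2)^{d^22^{d-2}}$.
\end{enumerate}
\end{theorem}

Throughout, the equations $f_1,\dots,f_c$ of a complete intersection are
assumed to have degree at least $2$. The form $f_0$ may be linear.

For (i) and (ii) we project from a line contained in the boundary. This
reduces the question to a hypersurface $uv=P(x)$, whose parametrization is
immediate. For (iii) and (iv) we first construct forms $h_1,\dots,h_r$ such
that the system $h_i+g_i=0$ has a solution depending polynomially on arbitrary
terms $g_i$ of lower degree. We then sweep out the ambient affine space by
subspaces on which the given equations take this shape. The induction on the
degree follows the pattern of Morin \cite{Mo} and Brauer \cite{Br}. Here it is
arranged so that no division occurs, either in solving the equations or in
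moving the subspaces.

\begin{remarks}\label{rem:intro}
(a) The bound in (i) is optimal by Lemma \ref{lem:obstruction}. The same lemma
shows that (ii) fails in dimension $2$. We do not settle dimension $3$, that
is, the case of affine cubic threefolds and of complements of cubic surfaces.

(b) The bounds in (iii) and (iv) are far from the necessary condition
$\sum\deg f_i\le n$. We make no claim about the range in between.

(c) As a rule, the morphisms in (iv) cannot be chosen birational. Indeed, a
very general hypersurface of degree at least $5$ is not stably rational in any
positive dimension \cite{Ho}.
\end{remarks}

Section \ref{sec:prelim} contains three elementary lemmas. Items (i) and (ii)
of Theorem \ref{thm:main} are treated in Sections \ref{sec:quadrics} and
\ref{sec:cubics}, see Theorem \ref{thm:quadrics}, Theorem \ref{thm:cubics},
and Corollary \ref{cor:cubics}. The forms $h_i$ are constructed in Section
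\ref{sec:absorbing}. Items (iii) and (iv) are deduced from Theorem
\ref{thm:large} at the end of Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

\begin{sit}{\bf Notation.}
The \emph{leading form} of a polynomial is its homogeneous part of highest
degree. We write
\begin{enumerate}
\item[] $\Pol_e(\A^k)$ for the space of polynomials of degree at most $e$ on
$\A^k$;
\item[] $\Mat_{a,b}$ for the space of $a\times b$ matrices;
\item[] $x^\alpha$ and $|\alpha|$ for the monomial with multi-index $\alpha$
and its degree.
\end{enumerate}
Note that $\dim\Pol_e(\A^k)=\binom{k+e}{e}\le(k+1)^e$.
\end{sit}

\begin{lemma}\label{lem:obstruction}
Let $V$ be a smooth projective variety of dimension $n\ge1$ and $D\subset V$
a smooth divisor. If $H^0(V,K_V+D)\ne0$, then $V\setminus D$ is not log
unirational.
\end{lemma}

\begin{proof}
A dominant morphism $\A^N\to V\setminus D$ stays dominant on a general affine
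subspace $\A^n\subset\A^N$. Logarithmic $n$-forms pull back injectively under
a dominant morphism of smooth $n$-folds \cite[Ch.~11]{Ii}, and $\A^n$ carries
no nonzero logarithmic $n$-form.
\end{proof}

The hypersurfaces in the next lemma are affine modifications of an affine
space; they were studied in \cite{KZ}. We need only the following simple
property.

\begin{lemma}\label{lem:suspension}
If $P$ is a nonconstant polynomial on $\A^k$, then the hypersurface
$\{uv=P(x)\}\subset\A^{k+2}$ is irreducible and log unirational.
\end{lemma}

\begin{proof}
The polynomial $uv-P$ is linear in $v$ with coprime coefficients, and so is
irreducible. Choose $x_0$ with $P(x_0)=0$. The formulas
\[
x=x_0+u\xi,\qquad v=P(x_0+u\xi)/u
\]
are polynomial in $(u,\xi)\in\A^{k+1}$ and define an isomorphism over
$\{u\ne0\}$.
\end{proof}

\begin{lemma}\label{lem:infinity}
For $j=1,\dots,s$ let $E_j$ be a polynomial on $\A^n$ of degree at most
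$\delta_j$, where $\delta_j\ge1$, and let $e_j$ be its homogeneous part of
degree $\delta_j$. Put $C=\{e_1=\dots=e_s=0\}$.
\begin{enumerate}
\item We have $\dim\{E_1=\dots=E_s=0\}\le\dim C$.
\item If $\dim C=n-s$, then the map $(E_1,\dots,E_s)\colon\A^n\to\A^s$ is
surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $w\in\A^s$, homogenize $E_j-w_j$ to degree $\delta_j$. The resulting
equations define a closed set $Z_w\subset\PP^n$, which meets the hyperplane at
infinity along $\PP(C)$. Hence $\dim Z_w\le\dim C$, and (i) follows. In (ii)
the set $Z_w$ is nonempty of dimension at least $n-s>\dim\PP(C)$, so it meets
$\A^n$.
\end{proof}

\section{Affine intersections of two quadrics}\label{sec:quadrics}

The projection from a line identifies an open part of an intersection of two
quadrics with the complement of a quadric. The next lemma serves to cancel the
resulting denominator.

\begin{lemma}\label{lem:quadric}
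Let $\Delta$ be a polynomial of degree $2$ on $\A^n$ whose leading form has
rank at least $3$, and let $y_0$ be a smooth point of $\{\Delta=0\}$. There is
a dominant morphism $y\colon\A^N\to\A^n$ such that every coordinate of $y-y_0$
is divisible by $\Delta(y)$ in $\CC[\A^N]$.
\end{lemma}

\begin{proof}
Take $y_0$ for the origin and write $\Delta=L+B$, where $L\ne0$ is a linear
form and $B$ is a quadratic form. Consider
\[
Y=\{(\mu,\nu,\xi)\in\A^2\times\A^n \mid L(\xi)=1-\mu\nu,\ B(\xi)=\nu\}
\]
and the morphism $Y\to\A^n$ given by $y=\mu\xi$. On $Y$ we have
\[
\Delta(y)=\mu(1-\mu\nu)+\mu^2\nu=\mu .
\]
Thus $\Delta(y)$ divides $y$, and $Y\cap\{\mu\ne0\}$ maps isomorphically onto
$\{\Delta\ne0\}$. So it is enough to find a morphism $\A^N\to Y$ whose
composition with $Y\to\A^n$ is dominant. The restriction of $B$ to $\{L=0\}$
has rank at least $1$.

Suppose that this rank is at least $2$. Splitting off a hyperbolic plane
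contained in $\{L=0\}$, we may assume that $L=\xi_3$ and
$B=\xi_1\xi_2+B'(\xi_3,\dots,\xi_n)$. Then $Y$ is the hypersurface
\[
\xi_1\xi_2=\nu-B'(1-\mu\nu,\xi_4,\dots,\xi_n).
\]
The right hand side is nonconstant, as one sees on setting $\mu=0$. Hence
Lemma \ref{lem:suspension} applies.

Suppose now that the rank is $1$. In suitable coordinates, $L=\xi_1$ and
$B=\xi_1\xi_2-\xi_3^2$. With free parameters $a,\nu,w,\xi_4,\dots,\xi_n$ we
put
\[
\mu=-a^2,\quad \xi_1=1+a^2\nu,\quad \xi_3=a\nu+\xi_1w,\quad
\xi_2=\nu+2a\nu w+\xi_1w^2 .
\]
Both equations of $Y$ are satisfied, and every point of $Y$ with $\xi_1\ne0$
is obtained in this way.
\end{proof}

\begin{theorem}\label{thm:quadrics}
Let $V\subset\PP^{n+2}$ be a smooth intersection of two quadrics, $n\ge1$, and
let $D$ be a smooth hyperplane section of $V$. Then $U=V\setminus D$ is log
unirational if and only if $n\ge3$.
\end{theorem}

\begin{proof}
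Since $K_V+D\sim(2-n)D$, the condition is necessary by Lemma
\ref{lem:obstruction}. Let $n\ge3$. Then $D$ contains a line $l$. Choose
coordinates $(p,y)\in\A^2\times\A^n$ in the affine space containing $U$ so
that $l$ is the line at infinity of the plane $\{y=0\}$. The equations of $U$
read
\[
M(y)\,p+q(y)=0,
\]
where $M$ is a $2\times2$ matrix with entries of degree at most $1$, and $q$
is a column with entries of degree at most $2$. Put $\Delta=\det M$, and let
$M_0$ be the linear part of $M$.

As $D$ is smooth along $l$, the map $y\mapsto M_0(y)p$ is surjective for every
$p\ne0$. In other words, no matrix of rank one is orthogonal to the image of
$M_0$ under the trace pairing. Every $2$-dimensional space of $2\times2$
matrices contains a matrix of rank one. Hence the image of $M_0$ is either
$\Mat_{2,2}$ or a hyperplane $\{X\mid\tr(TX)=0\}$ with $T$ invertible. In both
cases the leading form $\det M_0$ of $\Delta$ has rank at least $3$.

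The projection $\pi\colon U\to\A^n$, $(p,y)\mapsto y$, is an isomorphism over
$\{\Delta\ne0\}$. Since $D$ is irreducible, all invertible functions on $U$ are
constant. So $\Delta\circ\pi$ vanishes along some prime divisor $E\subset U$.
The singular locus $\Sigma$ of $\{\Delta=0\}$ is empty or is an affine subspace
of dimension at most $n-3$. If $\pi(E)\subset\Sigma$, then $E=\A^2\times\Sigma$,
and $V$ contains a divisor of degree $1$. This is impossible, because by the
Lefschetz theorem the degree of any divisor on $V$ is divisible by $4$. Thus
there is a point $(p_0,y_0)\in U$ such that $y_0$ is a smooth point of
$\{\Delta=0\}$. At this point
\[
\adj(M(y_0))\,q(y_0)=-\Delta(y_0)\,p_0=0 .
\]
Consequently the entries of $\adj(M(y))q(y)$ lie in the ideal generated by the
coordinates of $y-y_0$. After substituting the morphism $y$ of Lemma
\ref{lem:quadric}, the column
\[
p=-\adj(M(y))\,q(y)/\Delta(y)
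\]
has polynomial entries, and $(p,y)\colon\A^N\to U$ is dominant.
\end{proof}

\section{Affine cubic hypersurfaces}\label{sec:cubics}

We start from the classical parametrization of a cubic by the tangent lines at
the points of a line, see \cite[Appendix B]{CG}. We keep the length of the
tangent vector as an additional parameter and use it to make the denominator
equal to $1$.

\begin{lemma}\label{lem:line}
Let $Y\subset\PP^4$ be a smooth cubic threefold. There are homogeneous
coordinates $(p,A)$, where $p\in\CC^2$ and $A$ is a quadratic form on $\CC^2$,
in which the equation of $Y$ is
\[
A(p)+\bar q(A;p)+\bar c(A)=0 .
\]
Here $\bar c$ is a cubic form, and $\bar q$ is quadratic in $A$ and linear in
$p$. Moreover, one can arrange that $\bar q(z^2;v)\ne0$ for some vector
$v\in\CC^2$ and some linear form $z$ with $z(v)=0$.
\end{lemma}

\begin{proof}
The Gauss map of $Y$ is finite, so the second fundamental form of $Y$ is
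nondegenerate at a general point $P$. Let $l\subset Y$ be a line through $P$.
Since $P$ is general, the normal bundle of $l$ is trivial
\cite[II.3.11]{Ko}. Write the equation of $Y$ as a polynomial in the
coordinates $p$ on $l$, with coefficients depending on three transversal
coordinates. The normal bundle is trivial exactly when the three coefficients
of the part of degree $2$ in $p$ are linearly independent linear forms
\cite[\S6]{CG}. Taking them for the transversal coordinates we get the stated
equation.

Choose a basis $v,w$ of $\CC^2$ with $P=[v]$, and let $s,z$ be the dual basis.
Write $A=\lambda s^2+\mu sz+\kappa z^2$. In the chart $s=1$ the tangent space
at $P$ is $\{\lambda=0\}$. The second fundamental form, in the coordinates
$z,\mu,\kappa$, has the shape
\[
\mu z+a\mu^2+b\mu\kappa+\gamma\kappa^2,\qquad \gamma=\bar q(z^2;v).
\]
Its nondegeneracy means that $\gamma\ne0$.
\end{proof}

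\begin{theorem}\label{thm:cubics}
Let $V\subset\PP^{n+1}$ be a smooth cubic, $n\ge4$, and let $D$ be a smooth
hyperplane section of $V$. Then $U=V\setminus D$ is log unirational.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:line} to a smooth $3$-dimensional linear section $Y$ of
$D$. After an affine change of coordinates, $U$ is given in
$\A^2\times\A^3\times\A^{n-4}$ by
\[
F(p,A,y)=A(p)+q(A,y;p)+c(A,y)=0 .
\]
Here $q$ is a linear form in $p$ with coefficients of degree at most $2$ in
$(A,y)$, and the part of $q(A,0;p)$ of degree $2$ in $A$ is $\bar q$.

Let $g\in\SL_2$ have columns $v,w$, and let $s_g,z_g$ be the dual basis. Put
\begin{equation}\label{eq:subst}
p=sv+zw,\qquad A=\mu\,s_gz_g+\kappa\,z_g^2,
\end{equation}
where $s,z,\mu,\kappa$ are scalars. Then
\begin{equation}\label{eq:linear}
F=s\,(\mu z+Q)+G,
\end{equation}
where $Q=q(A,y;v)$ is a regular function of $(g,\kappa,y,\mu)$, and $G$ does
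not depend on $s$. Write $Q=Q_0+\mu Q_1$ with $Q_0=Q_0(g,\kappa,y)$. For a
suitable $g$ the polynomial $Q_0(g,\kappa,0)$ has degree $2$ in $\kappa$, by
Lemma \ref{lem:line}. In particular, $Q_0$ is nonconstant.

Consider the irreducible hypersurface
\[
W=\{\mu z+Q=1\}=\{\mu(z+Q_1)=1-Q_0\}
\]
in the variety $\SL_2\times\A^{n-1}$ with coordinates $(g,\kappa,y,\mu,z)$.
By \eqref{eq:linear}, the substitution $s=-G$ in \eqref{eq:subst} defines a
morphism $W\to U$.

We claim that it is dominant. The projection of $U$ to the $(A,y)$-space is
dominant. Hence at a general point of $U$ the form $A$ is nondegenerate, and
$\partial F/\partial p\ne0$ by generic smoothness. The two isotropic lines of
$A$ span $\CC^2$. So there is an isotropic vector $v$ such that the derivative
of $F$ along $v$ at our point equals $1$. Complete $v$ to a matrix
$g\in\SL_2$. Then the point has the form \eqref{eq:subst} with $\mu z+Q=1$ and
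$s=-G$, as claimed.

It remains to parametrize $W$. A product of three elementary matrices gives a
dominant morphism $\A^3\to\SL_2$. The pullback $W'$ of $W$ dominates $W$. In
the coordinate $z'=z+Q_1$ it has the equation $\mu z'=P$, where $P$ is the
pullback of $1-Q_0$ to $\A^3\times\A^{n-3}$. Since $P$ is nonconstant, $W'$ is
log unirational by Lemma \ref{lem:suspension}.
\end{proof}

\begin{corollary}\label{cor:cubics}
The complement of a smooth cubic $\{f=0\}$ in $\PP^n$, $n\ge4$, is log
unirational.
\end{corollary}

\begin{proof}
It is the image of $\{f=1\}\subset\A^{n+1}$, to which Theorem
\ref{thm:cubics} applies.
\end{proof}

\section{Absorbing systems of forms}\label{sec:absorbing}

Let $h=(h_1,\dots,h_r)$ be forms of degrees $e_1,\dots,e_r\ge1$ on $\A^k$. We
call $h$ \emph{absorbing} if there is a morphism
\[
\sigma\colon\bigoplus_{i=1}^r\Pol_{e_i-1}(\A^k)\longrightarrow\A^k
\]
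such that $(h_i+g_i)(\sigma(g))=0$ for all $i$ and all $g=(g_1,\dots,g_r)$.

\begin{proposition}\label{prop:absorbing}
Let $e_1,\dots,e_r\in\{1,\dots,e\}$, and let $M\ge1$ be an integer. Assume that
for each $j\ge0$ at most $M^{j+1}$ of the $e_i$ are equal to $e-j$. Then there
is an absorbing system of degrees $e_1,\dots,e_r$ in
\[
k\le(2M)^{2^{e-1}}-M
\]
variables.
\end{proposition}

\begin{proof}
We use induction on $e$. If $e=1$, then $r\le M$, and the coordinate functions
on $\A^r$ form an absorbing system.

Let $e\ge2$. Number the degrees so that $e_i=e$ exactly for $i\le s$, where
$0\le s\le M$. Introduce variables $t=(t_1,\dots,t_s)$. Let $J$ be the set of
pairs $(i,\alpha)$ with $\alpha\in\ZZ_{\ge0}^s$ and $|\alpha|<e_i$, except for
the pairs $(i,0)$ with $i\le s$. To $(i,\alpha)\in J$ we assign the degree
$e_i-|\alpha|$, which lies between $1$ and $e-1$. For $j\ge1$ the number of
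pairs of degree $e-j$ is at most
\[
\sum_{a=0}^{j}M^{a+1}M^{j-a}=(j+1)M^{j+1}\le(2M^2)^j .
\]
So the induction hypothesis applies to these degrees, with $e-1$ and
$M'=2M^2$ in place of $e$ and $M$. It provides an absorbing system
$(h_{i,\alpha}(p))_{(i,\alpha)\in J}$ in $k'\le(2M)^{2^{e-1}}-2M^2$ variables
$p$. Define
\[
h_i(p,t)=\sum_{\alpha:\ (i,\alpha)\in J}h_{i,\alpha}(p)\,t^\alpha .
\]
This is a form of degree $e_i$ in $k'+s\le(2M)^{2^{e-1}}-M$ variables.

A polynomial $g_i(p,t)$ of degree less than $e_i$ can be written as
\[
g_i=\sum_{|\alpha|<e_i}g_{i,\alpha}(p)\,t^\alpha,\qquad
\deg g_{i,\alpha}<e_i-|\alpha| .
\]
Put $\varepsilon_{i,\alpha}=1$ if $i\le s$ and $t^\alpha=t_i$, and
$\varepsilon_{i,\alpha}=0$ otherwise. Since $(h_{i,\alpha})$ is absorbing, the
system
\[
h_{i,\alpha}(p)+g_{i,\alpha}(p)=\varepsilon_{i,\alpha},\qquad(i,\alpha)\in J,
\]
has a solution $p$ depending polynomially on $g$. For this $p$ we have,
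identically in $t$,
\[
(h_i+g_i)(p,t)=
\begin{cases}
g_{i,0}(p)+t_i&\text{if } i\le s,\\
0&\text{if } i>s.
\end{cases}
\]
Setting $t_i=-g_{i,0}(p)$ we obtain the required morphism $\sigma$.
\end{proof}

Taking $M=r$ and $e=d-1$ we get the following.

\begin{corollary}\label{cor:absorbing}
If $2\le d_1,\dots,d_r\le d$, then there is an absorbing system of degrees
$d_1-1,\dots,d_r-1$ in fewer than $(2r)^{2^{d-2}}$ variables.
\end{corollary}

\section{Complete intersections of large dimension}\label{sec:large}

\begin{sit}\label{sit:setup}
In this section $F=(F_1,\dots,F_r)$ are polynomials on $\A^n$ of degrees $d_i$,
where $2\le d_i\le d$ and $d\ge3$. We assume that their leading forms
$f_1,\dots,f_r$ define a smooth complete intersection in $\PP^{n-1}$. That is,
$df_1,\dots,df_r$ are linearly independent at each nonzero common zero of the
$f_i$.
\end{sit}

\begin{theorem}\label{thm:large}
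If $n\ge(2r)^{d^22^{d-2}}$, then $U=\{F=0\}\subset\A^n$ is log unirational.
\end{theorem}

We prepare the proof by two lemmas. The first produces one linear subspace on
whose translates $F$ takes every possible shape of lower degree. It is close
to the universality theorem of Kazhdan and Ziegler \cite{KaZi}. The
restriction to a diagonal in its proof is an idea of Birch \cite{Bi}.

\begin{lemma}\label{lem:subspace}
Let $m\ge1$ and $R=\sum_i\binom{m+d_i}{d_i}$. If $n\ge r+2R$, then there is a
linear map $u\colon\A^m\to\A^n$ such that $f_i\circ u=0$ for all $i$, and the
morphism
\[
\Phi\colon\A^n\longrightarrow\bigoplus_{i=1}^r\Pol_{d_i-1}(\A^m),\qquad
\Phi(p)(x)=F(p+ux),
\]
is surjective.
\end{lemma}

\begin{proof}
For a matrix $u=(u_1,\dots,u_m)\in\Mat_{n,m}$ expand
\[
f_i(p+ux)=\sum_{|\alpha|\le d_i}e_{i,\alpha}(u,p)\,x^\alpha .
\]
Each $e_{i,\alpha}$ is homogeneous of degree $|\alpha|$ in $u$ and of degree
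$d_i-|\alpha|$ in $p$. Let $R_1$ be the number of pairs $(i,\alpha)$ with
$|\alpha|<d_i$, and $R_2$ the number of those with $|\alpha|=d_i$. Thus
$R_1+R_2=R$. For a nonzero vector $\lambda=(\lambda_{i,\alpha})_{|\alpha|<d_i}$
put
\[
Z_\lambda=\Bigl\{(u,p)\Bigm|
\sum\lambda_{i,\alpha}\,d_pe_{i,\alpha}(u,p)=0\Bigr\},
\]
where $d_p$ is the differential with respect to $p$. We claim that
\begin{equation}\label{eq:claim}
\dim Z_\lambda\le nm+r .
\end{equation}

Let $e$ be the largest $d_i$ for which some $\lambda_{i,\alpha}$ is nonzero.
Let $Z'$ be the cone defined by the same equations as $Z_\lambda$, with the sum
restricted to the indices $i$ with $d_i=e$. By Lemma \ref{lem:infinity}(i),
$\dim Z_\lambda\le\dim Z'$. For $\mu\in\A^m$ consider the linear subspace
\[
L_\mu=\{u_1=\mu_1p,\ \dots,\ u_m=\mu_mp\}\simeq\A^n .
\]
For $d_i=e$, the differential in $p$ of $f_i(p+ux)$, evaluated at a point of
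$L_\mu$, equals $(1+\mu\cdot x)^{e-1}df_i(p)$. So on $L_\mu$ we have
\[
d_pe_{i,\alpha}=c_\alpha\,\mu^\alpha\,df_i(p),\qquad|\alpha|\le e-1,
\]
where the $c_\alpha$ are positive multinomial coefficients. Choose $\mu$ so
that the numbers $b_i=\sum_\alpha\lambda_{i,\alpha}c_\alpha\mu^\alpha$, where
$d_i=e$, are not all zero. Then
\[
Z'\cap L_\mu\simeq\Bigl\{p\Bigm|\sum_{d_i=e}b_i\,df_i(p)=0\Bigr\}.
\]
By \ref{sit:setup} this cone meets $\{f_1=\dots=f_r=0\}$ only at the origin,
and so has dimension at most $r$. Every component of $Z'$ contains the origin,
and $L_\mu$ has codimension $nm$. This proves \eqref{eq:claim}.

It follows that the closed set $Z=\bigcup_{\lambda\ne0}Z_\lambda$ has dimension
at most $nm+r+R_1-1$. The conditions $f_i\circ u=0$ amount to $R_2$ homogeneous
equations on $u$. Let $I$ be an irreducible component of their zero set, so
that $\dim I\ge nm-R_2$. For a general $u\in I$ the fiber $Z_u\subset\A^n$
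satisfies
\[
\dim Z_u\le r+R-1<n-R_1 .
\]
Fix such a $u$, and let $C\subset\A^n$ be the common zero set of the $R_1$
forms $e_{i,\alpha}(u,\cdot)$ with $|\alpha|<d_i$. Each component of $C$ has
dimension at least $n-R_1$, hence is not contained in $Z_u$. Outside $Z_u$ the
differentials of these forms are independent. Therefore $\dim C=n-R_1$.

Since $f_i\circ u=0$, the polynomial $F_i(p+ux)$ has degree less than $d_i$ in
$x$. Its coefficient at $x^\alpha$ has degree at most $d_i-|\alpha|$ in $p$,
and the homogeneous part of that degree is $e_{i,\alpha}(u,p)$. Now $\Phi$ is
surjective by Lemma \ref{lem:infinity}(ii).
\end{proof}

Given $k\ge1$, we put
\begin{equation}\label{eq:m}
m=k+\sum_{i=1}^r\dim\Pol_{d_i-2}(\A^k),
\end{equation}
and write the points of $\A^m$ as $(t,y)\in\A^k\times\A^{m-k}$. For
$A\in\Mat_{m-k,k}$ let $\iota_A\colon\A^k\to\A^m$ be the map
$t\mapsto(t,At)$. Let $\mathcal C$ be the space of all
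$G\in\bigoplus_i\Pol_{d_i-1}(\A^m)$ with $G(0)=0$, and let $\mathcal C'$ be the
analogous space for $\A^k$.

\begin{lemma}\label{lem:moving}
Fix $H\in\mathcal C'$. There is a dense open subset
$\mathcal C^\circ\subset\mathcal C$ such that for each $G\in\mathcal C^\circ$
the equation $G\circ\iota_A=H$ has a solution $A$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_{m-k}$ be a basis of $\bigoplus_i\Pol_{d_i-2}(\A^k)$,
and put
\[
G_0(t,y)=H(t)+\sum_jy_j\,\beta_j(t).
\]
The morphism $\Mat_{m-k,k}\times\mathcal C\to\mathcal C'$,
$(A,G)\mapsto G\circ\iota_A$, sends $(0,G_0)$ to $H$. Its partial differential
with respect to $A$ at this point is
\[
A\longmapsto\sum_j(At)_j\,\beta_j(t).
\]
This map is onto $\mathcal C'$, since every nonconstant monomial is a variable
times a monomial of lower degree. Hence the projection of the fiber over $H$
to $\mathcal C$ is smooth at $(0,G_0)$, and its image contains a dense open
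set.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:large}}]
The homogenized equations $F_i$ define a complete intersection in $\PP^n$ which
is smooth along its hyperplane section at infinity. It has dimension at least
$2$ and only isolated singularities, so it is normal and connected. Thus $U$ is
irreducible.

Put $K=(2r)^{2^{d-2}}$. By Corollary \ref{cor:absorbing} there is an absorbing
system $h$ of degrees $d_1-1,\dots,d_r-1$ on $\A^k$, where $k+1\le K$. Let
$\sigma$ be the corresponding morphism, and define $m$ by \eqref{eq:m}. Then
\[
m+1\le K+rK^{d-2}\le K^{d-1},
\]
and the number $R$ in Lemma \ref{lem:subspace} satisfies
\[
r+2R\le3r\,(m+1)^d\le3r\,K^{d(d-1)}\le K^{d^2}\le n .
\]
So we may fix $u$ and $\Phi$ as in that lemma.

\emph{The parameter space.} Let $\mathcal S$ be the space of $r$-tuples of
forms of degrees $d_i-1$ on $\A^m$. Let $L(p)\in\mathcal S$ consist of the
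homogeneous parts of degrees $d_i-1$ of the components of $\Phi(p)$. The map
$L\colon\A^n\to\mathcal S$ is affine linear, and it is surjective because
$\Phi$ is. Put
\[
T=\{(A,p)\in\Mat_{m-k,k}\times\A^n\mid L(p)\circ\iota_A=h\}.
\]
Each $S\in\mathcal S$ decomposes uniquely as $S_0(t)+S_1(t,y)$ with
$S_1(t,0)=0$. The condition $S\circ\iota_A=h$ says that
$S_0=h-S_1\circ\iota_A$, while $A$ and $S_1$ are arbitrary. Since $L$ is a
surjective affine linear map, it follows that $T$ is isomorphic to an affine
space.

\emph{The morphism.} For $(A,p)\in T$ we have
\[
F(p+u\,\iota_At)=h(t)+g_{A,p}(t),
\]
where $g_{A,p}\in\bigoplus_i\Pol_{d_i-2}(\A^k)$ depends polynomially on
$(A,p)$. By the defining property of $\sigma$, the formula
\[
\varphi(A,p)=p+u\,\iota_A\,\sigma(g_{A,p})
\]
gives a morphism $\varphi\colon T\to U$.

\emph{Dominance.} Let $t_0=\sigma(0)$. Then $h(t_0)=0$, so that
$H(t)=h(t_0+t)$ belongs to $\mathcal C'$. Take $\mathcal C^\circ$ as in Lemma
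\ref{lem:moving}. Since $\Phi(x)(0)=F(x)$, we have $U=\Phi^{-1}(\mathcal C)$.
As $\Phi$ is surjective, $U^\circ=\Phi^{-1}(\mathcal C^\circ)$ is a nonempty
open subset of $U$, and so is dense.

Let $x\in U^\circ$. Choose $A$ with $F(x+u\,\iota_At)=h(t_0+t)$, and put
$p=x-u\,\iota_At_0$. Then
\[
F(p+u\,\iota_At)=h(t).
\]
Hence $(A,p)\in T$, $g_{A,p}=0$, and $\varphi(A,p)=p+u\,\iota_At_0=x$. Thus the
image of $\varphi$ contains $U^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}(iii)} and \textup{(iv)}]
Item (iii) is the case $c=0$ of (iv). Suppose first that $f_0$ is linear. If
$c=0$, then $V\setminus D=\A^n$. If $c\ge1$, then $V\setminus D$ is given in
$\A^n$ by $c$ equations whose leading forms define $D$, and Theorem
\ref{thm:large} applies with $r=c$.

If $\deg f_0\ge2$, consider
\[
U=\{f_0=1,\ f_1=\dots=f_c=0\}\subset\A^{n+1}.
\]
The leading forms of these equations again define $D$. So $U$ is log
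unirational by Theorem \ref{thm:large} with $r=c+1$. The natural morphism
$U\to V\setminus D$ is surjective, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} I. Arzhantsev, \emph{On images of affine spaces}, Indag. Math.
\textbf{34} (2023), 812--819.

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, and
M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J.
\textbf{162} (2013), 767--823.

\bibitem{AKZ} I. Arzhantsev, S. Kaliman, and M. Zaidenberg, \emph{Varieties
covered by affine spaces, uniformly rational varieties and their cones}, Adv.
Math. \textbf{437} (2024).

\bibitem{BR} R. Beheshti and E. Riedl, \emph{Linear subspaces of
hypersurfaces}, Duke Math. J. \textbf{170} (2021), 2263--2288.

\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc.
London Ser. A \textbf{265} (1962), 245--263.

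\bibitem{Br} R. Brauer, \emph{A note on systems of homogeneous algebraic
equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem{CZ} Q. Chen and Y. Zhu, \emph{Very free curves on Fano complete
intersections}, Algebr. Geom. \textbf{1} (2014), 558--572.

\bibitem{Ch} R. Cheng, \emph{Unirationality of hypersurfaces via highly tangent
lines}, preprint, 2025.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian
of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{DK} A. Dubouloz and T. Kishimoto, \emph{Log-uniruled affine varieties
without cylinder-like open subsets}, Bull. Soc. Math. France \textbf{143}
(2015), 383--401.

\bibitem{HMP} J. Harris, B. Mazur, and R. Pandharipande, \emph{Hypersurfaces of
low degree}, Duke Math. J. \textbf{95} (1998), 125--160.

\bibitem{Ho} J. Hotchkiss, \emph{The rationality problem for hypersurfaces of
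degree at least five}, arXiv:2610.10509.

\bibitem{Ii} S. Iitaka, \emph{Algebraic geometry}, Graduate Texts in Math.
\textbf{76}, Springer, 1982.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine
hypersurfaces with a very transitive automorphism group}, Transform. Groups
\textbf{4} (1999), 53--95.

\bibitem{KaZi} D. Kazhdan and T. Ziegler, \emph{Properties of high rank
subvarieties of affine spaces}, Geom. Funct. Anal. \textbf{30} (2020),
1063--1096.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{Mo} U. Morin, \emph{Sull'unirazionalit\`a dell'ipersuperficie algebrica
di qualunque ordine e dimensione sufficientemente alta}, Atti Secondo Congresso
Un. Mat. Ital. (Bologna, 1940), 1942, 298--302.

\bibitem{PS} K. Paranjape and V. Srinivas, \emph{Unirationality of the general
complete intersection of small multidegree}, Ast\'erisque \textbf{211} (1992),
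241--248.

\end{thebibliography}

\end{document}
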